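\documentclass[10pt]{amsart}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amssymb,mathtools,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bE}{\mathbb E}
\newcommand{\bK}{\mathbb K}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\val}{\mathbf v}
\newcommand{\res}{\mathbf r}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\convex}{\mathrm{convex}}
\newcommand{\lder}{{\dagger}}

\title{A Short Proof of the Characterization of Transserial o-Minimal Theories}
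\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C64; Secondary 12H05, 12J10}
\keywords{Absorbed cut, exponential o-minimal theory, generalized nested exponential, $T$-convex valuation, transserial o-minimal theory}

\begin{document}

\begin{abstract}
Freni proved that an exponential o-minimal theory is transserial exactly when every element of a wim-constructible (equivalently, res-constructible) extension is a generalized nested exponential of an absorbed element. I give a short proof of his six-part theorem and of its two applications. The differential algebra reduces to one mean value inequality and the product rule, and weakly immediate and residual types are treated together. The proof also shows that transseriality can be stated without a valuation, and that the exponential boundedness clause in the theorem is redundant.
\end{abstract}

\maketitle

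\section{Introduction}

Let $T$ be a complete o-minimal theory of ordered fields which defines an exponential. The models of $T_\convex$ are the pairs $(\bE,\cO)$ in which $\bE\models T$ and $\cO\neq\bE$ is a $T$-convex subring \cite{DL}. Write $\val$ for the valuation and $\res$ for the residue map; the set $\val(\bE)$ includes $\val(0)=\infty$. An $\bE$-definable \emph{generalized nested exponential}, or \emph{gne}, is a map obtained by composing finitely many of the maps $t\mapsto t+c$ (with $c\in\bE$), $t\mapsto -t$ and $\exp$.

For a definable function $f(\overline p,t)$, let $\lder f$ be $(\partial f/\partial t)/f$ where this makes sense and $\infty$ elsewhere, and put $G_m^f\coloneqq\min_{0\le k\le m}|\lder^kf|$. Following Freni \cite{F}, call $T$ \emph{transserial} if
\begin{enumerate}[label=(TS)]
\item\label{TS} each $\emptyset$-definable function $f(\overline p,t)$ admits an $m\in\bN$ with
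\[T_\convex\models\forall\overline p\ \exists r\in\cO\ \forall t\in\cO\ \big(t>r\rightarrow G_m^f(\overline p,t)<1\big).\]
\end{enumerate}
Three properties of an elementary extension $(\bE_*,\cO_*)$ of $(\bE,\cO)\models T_\convex$ enter the main theorem.
\begin{enumerate}[label=(E\arabic*)]
\item It has the \emph{gne-property} if each $y\in\bE_*$ equals $g(z)$ for some $\bE$-definable gne $g$ and some $z\in\bE_*$ with $\val(z-\bE)\subseteq\val(\bE)$.
\item It is \emph{res-constructible} \cite{FM} if some $\dcl$-basis of $\bE_*$ over $\bE$ lies in $\cO_*$ and has residues that are $\dcl$-independent over $\res(\bE)$.
\item It is \emph{wim-constructible} \cite{F0} if $\bE_*$ has a well-ordered $\dcl$-basis $(x_j)_j$ over $\bE$ in which each $x_j$ is a pseudolimit of a pseudo-Cauchy sequence from $\bE\langle x_i:i<j\rangle$ having no pseudolimit in that field.
\end{enumerate}

The purpose of this paper is to give a short proof of the main result of \cite{F}.

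\begin{thmA}[Freni]\label{thm:A}
For $T$ as above, the following are equivalent:
\begin{enumerate}
\item $T$ is transserial;
\item $T$ is exponentially bounded, and whenever $(\bE,\cO)\models T_\convex$ and $b$ realizes the cut $\cO<b<\bE^{>\cO}$, each $y\in\bE\langle b\rangle\setminus\bE$ satisfies $y\equiv_\bE g(b)$ for some $\bE$-definable gne $g$;
\item every wim-constructible extension of $\dcl$-dimension $1$ has the gne-property;
\item every res-constructible extension of $\dcl$-dimension $1$ has the gne-property;
\item every wim-constructible extension has the gne-property;
\item every res-constructible extension has the gne-property.
\end{enumerate}
\end{thmA}

In (3)--(6) the base is an arbitrary model of $T_\convex$. The restriction $y\notin\bE$ in (2) is implicit in \cite{F}, since $g(b)$ never lies in $\bE$. The two applications given in \cite{F} also follow quickly. Their terminology is recalled in Subsection~\ref{ssec:consequences}.

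\begin{thmA}[Freni]\label{thm:B}
Suppose that $T$ is transserial.
\begin{enumerate}
\item No new Rosenlicht level appears in a wim- or res-constructible extension. This applies to the extension of Hardy fields induced by an elementary extension of models of $T$.
\item If the prime model of $T$ is Archimedean, then Tressl's signature alternative holds for all unary types over models of $T$.
\end{enumerate}
\end{thmA}

As in \cite{F}, the proof takes place in the differential field $\bE\langle x\rangle$ of germs at an element $x$ with $\val(x-\bE)\subseteq\val(\bE)$. The argument in \cite{F} classifies such cuts and approximates them by sequences. It then develops theories of convex derivations, asymptotic integration and logarithmic scales, and it uses the orthogonality theorem \cite[Thm.~A]{F0}. Three observations replace this material.
\begin{enumerate}[label=(\alph*)]
\item The elements of $\bE\langle x\rangle$ that are negligible against $x-\bE$ have small derivative, by the mean value theorem. Nearly all the differential algebra follows from this and the product rule, with no case distinction on the cut (Subsection~\ref{ssec:mvt}).
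\item Condition \ref{TS} bounds the length of the intervals on which $G_m^f\ge1$. The failure of the gne-property contradicts this bound through a Lipschitz estimate (Proposition~\ref{prop:positive}).
\item The obstruction to the gne-property is a \emph{nested} element, and whether an element is nested depends only on its value. This settles transfinite extensions without normal forms for gnes (Lemma~\ref{lem:nested}).
\end{enumerate}
Apart from basic o-minimality \cite{D}, the only results used without proof are the properties of $T_\convex$ in Fact~\ref{fact:DL}.

\subsection{Attribution}
The plan of detecting the gne-property by iterated logarithmic derivatives is Freni's. Lemma~\ref{lem:mvt} is the easiest case of his order-convexity \cite[Sec.~4.2]{F}. Versions of Lemmas~\ref{lem:basic} and~\ref{lem:rules}, and of $(2)\Leftrightarrow(3)$ in Proposition~\ref{prop:criterion}, are obtained by longer arguments in \cite[Secs.~3 and~4]{F}. The rescaling \eqref{eq:scale} appears in \cite[Sec.~5.2]{F}, as does the idea of placing a cut in a long interval where \ref{TS} fails. The element $hu$ in Lemma~\ref{lem:rules} is an asymptotic integral in the manner of Rosenlicht \cite{R}. The word \emph{nested} comes from the nested transseries of van der Hoeven and Schmeling (see \cite{ADH}).

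\section{Absorbed and nested elements}

In this section we reduce the study of constructible extensions to that of extensions by one absorbed element.

Unless stated otherwise, definability, $\dcl$ and $\equiv_\bE$ refer to the language of $T$, and $\bE\langle x\rangle=\dcl(\bE,x)$. Extensions are always elementary, and a subfield of a valued field carries the induced valuation. We write $u\preceq w$, $u\prec w$ and $u\asymp w$ for $\val(u)\ge\val(w)$, $\val(u)>\val(w)$ and $\val(u)=\val(w)$, and $u\sim w$ for $u-w\prec u$. By definition a $T$-convex ring is closed under continuous $\emptyset$-definable functions, so it contains $\dcl(\emptyset)$ and is closed under $\exp$. Hence, for $u\ne0$,
\begin{equation}\label{eq:log}
u\asymp1\iff\log|u|\preceq1.
\end{equation}

\begin{fact}[van den Dries and Lewenberg {\cite[Secs.~2, 3 and~5]{DL}}]\label{fact:DL}
Let $(\bE,\cO)\models T_\convex$.
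\begin{enumerate}
\item If $\bE_*$ is an elementary extension of $\bE$ and $\cO_*$ is a $T$-convex subring of it with $\cO_*\cap\bE=\cO$, then $(\bE_*,\cO_*)$ is an elementary extension of $(\bE,\cO)$.
\item If $\cO<b<\bE^{>\cO}$, then $\cO_b\coloneqq\{t\in\bE\langle b\rangle:|t|<\bE^{>\cO}\}$ is a $T$-convex subring of $\bE\langle b\rangle$.
\item The residue field $\res(\bE)$ is canonically a model of $T$. An extension of $(\bE,\cO)$ induces an elementary extension of residue fields, which has $\dcl$-dimension at most $1$ if the given extension has $\dcl$-dimension $1$.
\end{enumerate}
\end{fact}

I call $(\bE\langle b\rangle,\cO_b)$ the \emph{special extension} of $(\bE,\cO)$. It is res-constructible, since $\res(b)>\res(\bE)$.

\begin{definition}
Let $(\bE_*,\cO_*)$ be an extension of $(\bE,\cO)$. An element $z\in\bE_*$ is \emph{absorbed} over $\bE$ if $\val(z-\bE)\subseteq\val(\bE)$. An element $u_0\in\bE_*$ is \emph{nested} over $\bE$ if there are $u_1,u_2,\ldots\in\bE_*$ and $c_0,c_1,\ldots\in\bE$ with
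\begin{equation}\label{eq:nested}
\val(u_i)\notin\val(\bE)\quad\text{and}\quad u_{i+1}=\log|u_i|-c_i\qquad\text{for all }i\in\bN.
\end{equation}
\end{definition}

If $z\preceq1$ and $\res(z)\notin\res(\bE)$, then $z$ is absorbed, because
\begin{equation}\label{eq:residual}
z-c\asymp\max\{1,|c|\}\qquad\text{for all }c\in\bE.
\end{equation}

\begin{lemma}\label{lem:tower}
A wim- or res-constructible extension of $(\bE,\cO)$ has a well-ordered $\dcl$-basis $(x_j)_j$ over $\bE$ such that each $x_j$ is absorbed over $\bE_j\coloneqq\bE\langle x_i:i<j\rangle$.
\end{lemma}
\begin{proof}
In the wim-constructible case, let $x_j$ be a pseudolimit of a sequence $(a_\rho)$ as in (E3), and let $c\in\bE_j$. Since $c$ is not a pseudolimit, $x_j-c\succ x_j-a_\rho$ for some $\rho$. Thus $x_j-c\sim a_\rho-c\in\bE_j$.

In the res-constructible case, well-order a basis as in (E2). By induction on $j$ and Fact~\ref{fact:DL}(3), $\res(\bE_j)$ is generated over $\res(\bE)$ by the $\res(x_i)$ with $i<j$. So it does not contain $\res(x_j)$, and \eqref{eq:residual} applies.
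\end{proof}

\begin{lemma}\label{lem:nested}
Let $\bE\subseteq\bE_1\subseteq\bE_2$ be extensions of models of $T_\convex$, and suppose that no element of $\bE_1$ is nested over $\bE$. Then:
\begin{enumerate}
\item $\bE\subseteq\bE_1$ has the gne-property;
\item an element of $\bE_2$ which is nested over $\bE$ is nested over $\bE_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that $y\in\bE_1$ is not a gne of an absorbed element. Then $y$ is not absorbed, so some $u_0\in y-\bE$ has $\val(u_0)\notin\val(\bE)$. Now $\log|u_0|$ is again not a gne of an absorbed element. Repeating the step produces a sequence as in \eqref{eq:nested}, a contradiction.

(2) Take sequences as in \eqref{eq:nested} in $\bE_2$. We first show that every $w_0\asymp u_0$ is nested over $\bE$. Since $u_i\not\asymp\exp(c_i)$, \eqref{eq:log} gives $u_{i+1}\succ1$. If $w_i\asymp u_i$, then $w_{i+1}\coloneqq\log|w_i|-c_i$ satisfies $w_{i+1}-u_{i+1}\preceq1$, so $w_{i+1}\asymp u_{i+1}$. Thus $(w_i)$ satisfies \eqref{eq:nested}.

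The same applies to each $u_i$ in place of $u_0$. By hypothesis, therefore, $\val(u_i)\notin\val(\bE_1)$ for all $i$, and $u_0$ is nested over $\bE_1$.
\end{proof}

\section{Germs at an absorbed element}\label{sec:germs}

Throughout this section $(\bE\langle x\rangle,\cO_x)$ is an extension of $(\bE,\cO)\models T_\convex$, and $x\notin\bE$ is absorbed over $\bE$. The goal is Proposition~\ref{prop:criterion}.

A \emph{neighborhood} of $x$ is an interval $[a_-,a_+]\ni x$ with $a_\pm\in\bE$. Let $c\in\bE$, choose $d\in\bE^{>0}$ with $d\asymp x-c$, and choose $s\in\bE^{>\cO}$. Then $d/s<|x-c|<ds$, so $\bE$ has points strictly between $c$ and $x$, and points on the other side of $x$. By o-minimality, every $\bE$-definable set containing $x$ thus contains a neighborhood of $x$.

Each $y\in\bE\langle x\rangle$ is $f(x)$ for an $\bE$-definable $f$, and $y'\coloneqq f'(x)$ does not depend on the choice of $f$. This is a derivation with field of constants $\bE$. Put $\lder u\coloneqq u'/u=(\log|u|)'$ for $u\neq0$, and put $\lder0\coloneqq0$ in $\bE\langle x\rangle$. We use the two $\cO_x$-submodules of $\bE\langle x\rangle$
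\[B\coloneqq\{h:h\prec x-c\text{ for all }c\in\bE\},\qquad I\coloneqq\{u:u\cdot(x-c)\preceq1\text{ for some }c\in\bE\}.\]
Note that $u\notin I$ if and only if $u\neq0$ and $1/u\in B$.

\subsection{The mean value inequality}\label{ssec:mvt}

\begin{lemma}\label{lem:mvt}
If $y,z\in\bE\langle x\rangle$ and $|y'|\le|z'|$, then $|y-c|\le|z|$ for some $c\in\bE$.
\end{lemma}
\begin{proof}
Write $y=f(x)$ and $z=g(x)$. On some neighborhood of $x$ both functions are $C^1$, each of $g$ and $g'$ has constant sign, and $|f'|\le|g'|$. There $|g|$ is monotone, so one endpoint $a$ satisfies $|g(a)|\le|g(x)|$. The mean value theorem, applied to $g+f$ and $g-f$, gives $|f(x)-f(a)|\le|g(x)-g(a)|\le|g(x)|$.
\end{proof}

\begin{lemma}\label{lem:basic}
Let $h\in B$ and $u\in\bE\langle x\rangle$. Then:
\begin{enumerate}
\item $|h'|<1/N$ for every positive $N\in\cO$;
\item $\val(u)\in\val(\bE)$ if and only if $\lder u\in I$.
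\end{enumerate}
\end{lemma}
\begin{proof}
(1) Otherwise $|x'|\le|(Nh)'|$, and Lemma~\ref{lem:mvt} gives $c\in\bE$ with $x-c\preceq h$.

(2) We may assume $u\ne0$. Suppose that $\val(u)\in\val(\bE)$. Dividing $u$ by a constant and inverting it if necessary, we arrange that $u\asymp1$ and $|u|\ge1$. If $\lder u\notin I$, then $h\coloneqq1/\lder u$ and $hu$ both lie in $B$. By (1), $|h'|<1/2$, so $(hu)'=(1+h')u$ has absolute value greater than $1/2$. This contradicts (1) for $hu$.

Conversely, suppose that $(x-c)\lder u\preceq1$ with $c\in\bE$, and choose $d\in\bE$ with $d\asymp x-c$. Write $\log|u|=f(x)$, and take a neighborhood $J$ of $x$ on which $f$ is $C^1$ and $f'$ is monotone. The set
\[\{t\in J:t-c\preceq d\text{ and }df'(t)\preceq1\}\]
is convex and contains $x$. It is definable over $\bE$ in $(\bE\langle x\rangle,\cO_x)$, so it also contains some $a\in\bE$. By the mean value theorem $f(x)-f(a)\preceq1$, and \eqref{eq:log} gives $u\asymp\exp f(a)\in\bE$.
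\end{proof}

\begin{lemma}\label{lem:rules}
Let $u,w,y\in\bE\langle x\rangle$ with $\val(u)\notin\val(\bE)$ and $w\ne0$. Then:
\begin{enumerate}
\item if $\val(w/u)\in\val(\bE)$, then $\lder w\sim\lder u$;
\item $\lder(u')\asymp\lder u$, and $\val(u')\notin\val(\bE)$;
\item if $y'=u$, then $y$ is not absorbed over $\bE$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:basic} throughout. We have $\lder u\notin I$, so $h\coloneqq1/\lder u$ lies in $B$ and $|h'|<1/2$.

(1) The difference $\lder w-\lder u=\lder(w/u)$ lies in $I$, whereas $\lder u$ does not.

(2) From $u'=u/h$ we get $\lder(u')=(1-h')\lder u\asymp\lder u$. In particular $\lder(u')\notin I$.

(3) Since $(hu)'=(1+h')u$, we have $|y'|\le|(2hu)'|$. Lemma~\ref{lem:mvt} gives $c\in\bE$ with $|y-c|\le|2hu|$, that is, $|\lder(y-c)|\ge|\lder u|/2$. So $\lder(y-c)\notin I$ and $\val(y-c)\notin\val(\bE)$.
\end{proof}

\subsection{A criterion for the gne-property}

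\begin{definition}
An element $u\in\bE\langle x\rangle$ is \emph{steep} if $\val(\lder^ku)\notin\val(\bE)$ for all $k\ge0$. By Lemma~\ref{lem:basic}(2), this means that $\lder^ku\notin I$ for all $k\ge1$.
\end{definition}

If $u$ is steep then so is $\lder u$. Moreover, repeated use of Lemma~\ref{lem:rules}(1) shows that
\begin{equation}\label{eq:steep}
\text{if $u$ is steep, $w\neq0$ and $\val(w/u)\in\val(\bE)$, then $w$ is steep.}
\end{equation}

\begin{proposition}\label{prop:criterion}
The following are equivalent:
\begin{enumerate}
\item no element of $\bE\langle x\rangle$ is nested over $\bE$;
\item $\bE\subseteq\bE\langle x\rangle$ has the gne-property;
\item no element of $\bE\langle x\rangle$ is steep.
\end{enumerate}
\end{proposition}
\begin{proof}
$(1)\Rightarrow(2)$ is Lemma~\ref{lem:nested}(1).

$(2)\Rightarrow(3)$. The set $S\coloneqq\{y:y'\text{ is steep}\}$ is closed under sign change and under translations by $\bE$. It is also closed under $y\mapsto\log|y|$. Indeed, let $y\in S$. If $\val(y)\in\val(\bE)$, then $y'/y$ is steep by \eqref{eq:steep}. If not, then $y'/y\asymp\lder(y')$ by Lemma~\ref{lem:rules}(2), and again $y'/y$ is steep by \eqref{eq:steep}.

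Hence $g(z)\in S$ implies $z\in S$ for every $\bE$-definable gne $g$. By Lemma~\ref{lem:rules}(3), $S$ contains no absorbed element, so (2) forces $S=\emptyset$. But a steep $u$ would give $\log|u|\in S$.

$(3)\Rightarrow(1)$. Suppose that $(u_i)$ satisfies \eqref{eq:nested}. Then $\lder u_i=u_{i+1}'$, and $\val(u_i')\notin\val(\bE)$ by Lemma~\ref{lem:rules}(2). We claim that $\lder^ku_0\asymp u_k'$ for all $k\ge1$. This is clear for $k=1$. If it holds for $k$, then Lemma~\ref{lem:rules}(1) and (2) give
\[\lder^{k+1}u_0\sim\lder(u_k')\asymp\lder u_k=u_{k+1}'.\]
So $u_0$ is steep.
\end{proof}

\section{Transserial theories}

This section contains the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}.

\subsection{Transseriality as a bound on intervals}
Let $d>0$ and $F(t)=df(a+dt)$. Then $\lder^kF(t)=d\cdot(\lder^kf)(a+dt)$ for all $k\ge0$, so
\begin{equation}\label{eq:scale}
G_m^F(t)=d\cdot G_m^f(a+dt).
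\end{equation}

\begin{lemma}\label{lem:intervals}
\leavevmode
\begin{enumerate}
\item Let $T$ be transserial, let $\bE\models T$, and let $f$ be a unary $\bE$-definable function. There are $m\in\bN$ and a positive $N\in\dcl(\emptyset)$ such that
\begin{equation}\label{eq:bound}
\bE\models\forall a\ \forall d>0\ \exists t\in[a,a+Nd]\ \big(G_m^f(t)<1/d\big).
\end{equation}
\item If $T$ is not transserial, there are $(\bE,\cO)\models T_\convex$, an element $s\in\bE^{>\cO}$ and a unary $\bE$-definable $f$ such that $G_m^f\ge s$ on $[0,s]$ for all $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $f$ belong to the $\emptyset$-definable family $f_0(\overline p,t)$, and let $m$ be given by \ref{TS} for $F(\overline p,a,d,t)\coloneqq df_0(\overline p,a+dt)$. In a model of $T_\convex$, any $N>\cO$ satisfies
\[\forall\overline p,a,d\ \exists t\in[0,N]\ \big(G_m^F(\overline p,a,d,t)<1\big).\]
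This is a formula in the language of $T$, so some positive $N$ in the prime model $\dcl(\emptyset)$ satisfies it too. Now apply \eqref{eq:scale}.

(2) Let \ref{TS} fail for $f_0$. For each $m$, some model of $T_\convex$ contains a tuple $\overline p$ such that $G_m^{f_0}(\overline p,t)\ge1$ for cofinally many $t\in\cO$. As $\cO$ has no supremum, o-minimality shows that this inequality holds on an interval of length $>\cO$. Write that interval as $[a,a+s^2]$ with $s>\cO$. Since $G_{m+1}^{f_0}\le G_m^{f_0}$, compactness gives one model and one choice of $\overline p,a,s$ that work for all $m$. By \eqref{eq:scale} we can take $f(t)\coloneqq sf_0(\overline p,a+st)$.
\end{proof}

\begin{corollary}\label{cor:expbdd}
A transserial theory is exponentially bounded: in each model, every unary function definable with parameters is eventually bounded by an iterate $\exp_n$ of $\exp$.
\end{corollary}
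\begin{proof}
Given $f$, \eqref{eq:bound} with $d=1$ and o-minimality yield $k$ such that $|\lder^kf|<1$ near $+\infty$. If $|\lder g|\le\exp_n$ near $+\infty$, the mean value theorem gives a constant $C$ with $\log|g(t)|\le C+t\exp_n(t)$ for large $t$. So $|g|\le\exp_{n+2}$ near $+\infty$. Apply this $k$ times.
\end{proof}

\subsection{Proof of the characterization}

\begin{proposition}\label{prop:positive}
Let $T$ be transserial. Then no element of $\bE\langle x\rangle$ is steep in the setting of Section~\ref{sec:germs}. Moreover, no element of a wim- or res-constructible extension of $(\bE,\cO)$ is nested over $\bE$.
\end{proposition}
\begin{proof}
Suppose that $u$ is steep. Write $\lder u=f(x)$, take $m$ and $N$ as in Lemma~\ref{lem:intervals}(1), and put $h_k\coloneqq1/\lder^kf$ for $k\le m$. Each $h_k(x)$ lies in $B$, and $N\in\cO$. By Lemma~\ref{lem:basic}(1), there is a neighborhood $J$ of $x$ on which all the $h_k$ are differentiable with $|h_k'|<1/(2N)$.

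Let $d\coloneqq2\max_{k\le m}|h_k(x)|$. Then $Nd\in B$, so $[x,x+Nd]\subseteq J$. For $t\in[x,x+Nd]$ and $k\le m$, the mean value theorem gives
\[|h_k(t)|\le\frac d2+\frac{Nd}{2N}=d.\]
Thus $G_m^f\ge1/d$ on $[x,x+Nd]$. This contradicts \eqref{eq:bound}, which holds in $\bE\langle x\rangle$ as well.

For the second claim, take the fields $\bE_j$ of Lemma~\ref{lem:tower}, including the whole extension as the last one. Suppose that $j$ is least such that $\bE_j$ has an element nested over $\bE$. Then $j=i+1$ is a successor, and by Lemma~\ref{lem:nested}(2) that element is nested over $\bE_i$. By Proposition~\ref{prop:criterion}, $\bE_i\langle x_i\rangle$ has a steep element over $\bE_i$, against the first claim.
\end{proof}

\begin{proposition}\label{prop:negative}
If $T$ is not transserial, then the gne-property fails for some special extension, and for some wim-constructible extension of $\dcl$-dimension $1$.
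\end{proposition}
\begin{proof}
Take $(\bE,\cO)$, $s$ and $f$ as in Lemma~\ref{lem:intervals}(2). Let $\bE_*$ be an extension of $(\bE,\cO)$, and let $x$ be absorbed over $\bE_*$ with
\begin{equation}\label{eq:far}
0<x<s\qquad\text{and}\qquad x-c\succeq1\ \text{ for all }c\in\bE_*.
\end{equation}
In $\bE_*\langle x\rangle$ we then have $I\subseteq\cO_x$, while $|\lder^kf(x)|\ge s\succ1$ for all $k$. So $f(x)$ is steep, and $\bE_*\subseteq\bE_*\langle x\rangle$ lacks the gne-property by Proposition~\ref{prop:criterion}. By \eqref{eq:residual} this applies to the special extension of $\bE_*=\bE$, with $x=b$.

It remains to find a pseudolimit satisfying \eqref{eq:far}. Let $\bE_0=\bE$, let $\bE_{n+1}=\bE_n\langle b_n\rangle$ be the special extension of $\bE_n$, and let $\bE_*=\bigcup_n\bE_n$. Put
\[d_n\coloneqq s^{1/(n+2)},\qquad a_n\coloneqq\sum_{i<n}d_ib_i\in\bE_n.\]
Since $s\succ d_0\succ d_1\succ\cdots\succ1$ and $b_n\asymp1$, the sequence $(a_n)$ is pseudo-Cauchy. By compactness some extension of $\bE_*$ contains an $x$ with $x-a_n\sim d_nb_n$ for all $n$. This $x$ is a pseudolimit of $(a_n)$, and $0<x<s$.

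Let $c\in\bE_n$. The residue of $(x-a_n)/d_n$ is $\res(b_n)\notin\res(\bE_n)$, so $x-c\succeq d_n\succ1$ by \eqref{eq:residual}. It follows that $a_k-c\sim x-c$ for all $k>n$, so $c$ is not a pseudolimit of $(a_k)$. Hence $\bE_*\langle x\rangle$ is wim-constructible over $\bE_*$, the element $x$ is absorbed as in Lemma~\ref{lem:tower}, and \eqref{eq:far} holds.
\end{proof}

\begin{lemma}\label{lem:special}
A special extension $(\bE\langle b\rangle,\cO_b)$ has the gne-property if and only if each $y\in\bE\langle b\rangle\setminus\bE$ satisfies $y\equiv_\bE g(b)$ for some $\bE$-definable gne $g$.
\end{lemma}
\begin{proof}
If $y\equiv_\bE g(b)$, then $y=g(z)$ for some $z\equiv_\bE b$, and $z$ is absorbed by \eqref{eq:residual}. Elements of $\bE$ are absorbed too. This proves one direction.

For the other, it suffices to show that each absorbed $z\in\bE\langle b\rangle\setminus\bE$ has the type of a gne of $b$. Apply Section~\ref{sec:germs} with $x=b$, so that $I=\cO_b$ by \eqref{eq:residual}. By Lemma~\ref{lem:rules}(3), $z'\asymp d$ for some $d\in\bE^{>0}$. Then $\lder\exp(z/d)=z'/d\in I$, so Lemma~\ref{lem:basic}(2) and \eqref{eq:log} give $c\in\bE$ with $w\coloneqq z/d-c\preceq1$. The element $w$ is absorbed and $w'\asymp1$. By Lemma~\ref{lem:basic}(2) again,
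\[1/(w-a)\asymp\lder(w-a)\preceq1\qquad\text{for all }a\in\bE.\]

By Fact~\ref{fact:DL}(3), $\res(w)=\varphi(\res(b))$ for a $\res(\bE)$-definable function $\varphi$. If $\varphi$ has an infinite limit at $+\infty$, put $\beta\coloneqq|w|$. If its limit is $\res(a)$ with $a\in\cO$, put $\beta\coloneqq1/|w-a|$. In both cases $\beta\in\cO_b$, and $\beta>\cO$ because $\res(b)>\res(\bE)$. As $\cO$ is closed under $\exp$, we get $\cO<\log\beta<\bE^{>\cO}$, that is, $\log\beta\equiv_\bE b$. For suitable signs and some $e\in\bE$ we conclude that
\[z=e\pm\exp(\log d\pm\log\beta)\equiv_\bE e\pm\exp(\log d\pm b).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Proposition~\ref{prop:positive} and Lemma~\ref{lem:nested}(1) show that (1) implies (5) and (6). These trivially imply (3) and (4) respectively. Since special extensions are res-constructible of dimension $1$, condition (1) also implies (2), by Corollary~\ref{cor:expbdd} and Lemma~\ref{lem:special}. If (1) fails, then (3) and (4) fail by Proposition~\ref{prop:negative}, and (2) fails by the same proposition and Lemma~\ref{lem:special}.
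\end{proof}

\begin{remark}
The proof gives slightly more than the statement.
\begin{enumerate}
\item Exponential boundedness was not used in $(2)\Rightarrow(1)$, so it can be dropped from (2). Similarly, \cite[Sec.~5.1]{F} calls $T$ \emph{weakly transserial} if \ref{TS} holds with ``$\in\cO$'' in place of ``$<1$''. By Lemma~\ref{lem:intervals}(2), such a theory is already transserial.
\item The function in Lemma~\ref{lem:intervals}(2) violates \eqref{eq:bound} at $a=0$, $d=1$. So the conclusion of Lemma~\ref{lem:intervals}(1), which mentions no valuation, is equivalent to \ref{TS}.
\item Proposition~\ref{prop:positive} holds for any extension with a basis as in Lemma~\ref{lem:tower}, so weakly immediate and residual steps may be mixed.
\item The sequence in Proposition~\ref{prop:negative} has length $\omega$. Thus (3) and (5) may be restricted to pseudo-Cauchy sequences of length $<\lambda$, for any uncountable cardinal $\lambda$.
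\end{enumerate}
\end{remark}

\subsection{Levels and the signature alternative}\label{ssec:consequences}
Two elements $y,z>\cO$ have the same \emph{Rosenlicht level} if $\log_ny\asymp\log_nz$ for some $n$, where $\log_n$ is the $n$-th iterate of $\log$. The \emph{Hardy field} of $\bK\models T$ is $\bK\langle t\rangle$ with $t>\bK$, valued by the convex hull of $\bK$. Its residue field is $\bK$.

An element $x\notin\bE$ is \emph{symmetric} over $\bE$ if there are no $c\in\bE$ and convex subgroup $H$ of $\bE$ with $H<|x-c|<\bE^{>H}$. Put
\[M\coloneqq\{h\in\bE\langle x\rangle:|h|<a_+-a_-\text{ whenever }a_\pm\in\bE\text{ and }a_-<x<a_+\}.\]
The signature alternative (\cite[Def.~3.16]{T}, as recalled in \cite[Sec.~4.10]{F}) constrains only symmetric types. It is a disjunction whose first clause says that $M\cap\bE$ is cofinal in $M$, and we prove that clause.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
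(1) Let $y>\cO_*$ lie in a wim- or res-constructible extension of $(\bE,\cO)$. By Proposition~\ref{prop:positive}, $y$ is not nested, so $\log_ny\asymp d$ for some $n$ and some $d\in\bE^{>\cO}$. Hence $y$ has the level of $\exp_n(d)\in\bE$. If $\bK_1$ is an extension of $\bK$ and $t>\bK_1$, then a $\dcl$-basis of $\bK_1$ over $\bK$ shows that $\bK_1\langle t\rangle$ is res-constructible over $\bK\langle t\rangle$.

(2) Let $x$ be symmetric over $\bE$. Value $\bE\langle x\rangle$ by the convex hull of $\bZ$, which is $T$-convex because it is the convex hull of the prime model. For $c\in\bE$ the set $\{e\in\bE:|e|<|x-c|\}$ is not a group, so $e<|x-c|<2e$ for some $e\in\bE$. Thus $x$ is absorbed. By bisection, $x$ also has neighborhoods of length $e/2^n$ for all $n$, which gives $M=B$.

If $\bE$ is Archimedean, then $B=\{0\}$. Otherwise $x$ would be an $\bE$-definable function of an infinitesimal, hence infinite or infinitely close to a point of $\bE$. So assume that $\bE$ is not Archimedean, in which case Section~\ref{sec:germs} applies.

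Let $S\coloneqq\{h\in B:|h|>B\cap\bE\}$, and suppose that $h\in S$. Then $\val(h)\notin\val(\bE)$. By Lemma~\ref{lem:basic}, $1/\lder h=h/h'$ lies in $B$ and exceeds $|h|$ in absolute value, so it lies in $S$. Since $\lder(1/w)=-\lder w$, induction gives $1/\lder^kh\in S$ for all $k\ge1$. So $h$ is steep, against Proposition~\ref{prop:positive}. Hence $S=\emptyset$, as required.
\end{proof}

\end{document}
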